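# Extremal k-gons of a convex polygon in O(kn) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Zhu and Luo gave linear-time algorithms for four extremal triangle problems on a convex $n$-gon. We solve all four problems, and the maximum-perimeter problem, for $k$-gons in deterministic $O(kn)$ time. This is linear for every fixed $k$, and it removes the $n\log n$ term that has been in the general bounds since the 1980s. The main tool is an algorithm for the shortest cycle through $k$ cyclically arranged Monge matrices. It uses no unimodality and no problem-specific elimination rule.

## 1. Introduction

Let $P$ be a convex polygon, given by its $n$ vertices in order, with no three collinear. Let $3\le k\le n$. We consider the problems of finding

- **(A)** a maximum-area $k$-gon spanned by vertices of $P$;
- **(B)** a maximum-perimeter convex $k$-gon spanned by vertices of $P$;
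- **(C)** a minimum-area *all-flush* $k$-gon, that is, a bounded intersection of $k$ of the $n$ half-planes defining $P$, if one exists;
- **(D)** a minimum-perimeter all-flush $k$-gon, if one exists;
- **(E)** a minimum-area convex $k$-gon containing $P$.

### Previous results

Boyce, Dobkin, Drysdale and Guibas [6] introduced a two-phase method for (A)–(D). The first phase finds the best polygon using one prescribed vertex or edge, called the root. The second finds the global optimum by divide and conquer over the root. Aggarwal, Klawe, Moran, Shor and Wilber [2] implemented the phases in $O(kn)$ and $O(n\log n)$ time. Aggarwal and Park [3] obtained $O(kn+n\log n)$ for (E); see the survey in [9].

For large $k$, the first phase was accelerated by Aggarwal, Schieber and Tokuyama [4] and by Schieber [13]. Chi and Lian [8] recently solved the underlying $k$-link path problem in $O(n\log k)$ time and deduced an $O(n\log n)$ bound for (B) for every $k$. All of these algorithms keep the $O(n\log n)$ second phase.

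To our knowledge, linear time was known only in the following cases. For every other fixed $k$, the best bound was $O(n\log n)$.

| Problem | Linear time previously known |
|---|---|
| (A) | $k=3$: Chandran and Mount [7], Kallus [10], Jin, Zhu and Luo [9]. For $k=4$, see Rote [12] and the credits there. |
| (B) | no $k\ge3$ |
| (C), (D) | $k=3$: Jin, Zhu and Luo [9] |
| (E) | $k=3$: O'Rourke, Aggarwal, Maddila and Baldwin [11]; also [7, 9] |

The Rotate-and-Kill technique of [9] is specific to triangles and needs a separate geometric "killing function" for each objective. Its authors remark that there seems to be no unified way to design these functions.

### New results

**Theorem 1.** For all $3\le k\le n$, each of (A)–(E) can be solved deterministically in $O(kn)$ time.

Outside the cases in the table, this improves the best known bound for every $k=o(\log n)$. In particular, it gives linear time for the maximum-perimeter triangle, the largest inscribed pentagon and the smallest enclosing quadrilateral. We claim no improvement for $k=\Omega(\log n)$.

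Theorem 1 follows from two general results: Theorem 2 on cycles through Monge matrices, and Theorem 3 on partitioning a circle with Monge costs.

We use the real RAM. Perimeters require square roots, and for (E) we assume that real roots of polynomials of bounded degree can be found in constant time.

**Idea.** We examine a window of the next $s$ candidates for each of the $k$ corners. Inside it we compute shortest walks that wind around the polygon *up to five times*. One comparison then either eliminates $\Omega(s)$ candidates for some corner or allows us to double $s$.

The uncrossing arguments are classical [4, 6], and Lemma 3 is a discrete form of a standard fact in Aubry–Mather theory [5]. Sweeping while eliminating candidates is in the spirit of [9]. Matrix searching on growing windows was used for paths by Wilber [14].

## 2. Monge rings

Weights lie in $\mathbb R^d$ for a constant $d$, with componentwise addition and lexicographic order. A function $w$ is *Monge* if

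$$w(a,b)+w(a',b')\le w(a,b')+w(a',b)\qquad(a\le a',\ b\le b').$$

**Matrix searching** [2]. Let $w$ be Monge on $I\times J$, where $I,J$ are finite, and let $f$ be a function on $I$. Suppose both can be evaluated in constant time. Then the values $\min_a(f(a)+w(a,b))$ for all $b\in J$, together with their least minimizers, can be computed in $O(|I|+|J|)$ time. The least minimizer is nondecreasing in $b$. The algorithm only compares entries, so it applies to lexicographic weights.

A *Monge ring* consists of $k\ge2$ layers $V_i=\{0,\dots,n_i\}$ and Monge functions $w_i$ on $V_i\times V_{i+1}$ that can be evaluated in constant time. Layer indices, and indices of $k$-vectors, are taken modulo $k$. A *cycle* is a vector $x\in V_0\times\dots\times V_{k-1}$, and its weight is $\sum_{i=0}^{k-1}w_i(x_i,x_{i+1})$. Put $N=\sum_i(n_i+1)$.

For problem (E), we also allow one layer other than $V_0$ to be the real interval $[0,n_i]$. The two adjacent weight functions must then be *simple*. This means that they are continuous and that, for each value of the integer argument and each interval $[j,j+1]$, their coordinates are piecewise rational in the real argument, with $O(1)$ pieces of bounded degree computable in $O(1)$ time.

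**Theorem 2.** A minimum-weight cycle of a Monge ring can be found deterministically in $O(kN)$ time.

The rest of this section proves Theorem 2.

### 2.1 Walks and boxes

To break ties, append to $w_i(a,b)$ a last coordinate equal to $b$. This preserves all the hypotheses. For the analysis, fix a minimum-weight cycle $z$ and let $\mu$ be its weight. The algorithm does not know $\mu$.

A *walk of length $m$* is a sequence $X=(x_0,\dots,x_m)$ with $x_t\in V_t$. Its weight is $w(X)=\sum_{t<m}w_t(x_t,x_{t+1})$. For two walks of equal length, let $\wedge$ and $\vee$ denote the entrywise minimum and maximum. Applying the Monge inequality to each step gives

$$w(X\wedge Y)+w(X\vee Y)\le w(X)+w(Y).\tag{1}$$

A *box* $W=[l,u]$ is given by integers $0\le l_i\le u_i\le n_i$. Its size is $|W|=\sum_i(u_i-l_i+1)$. A walk or cycle lies in $W$ if $l_t\le x_t\le u_t$ for all $t$. A walk is *optimal in $W$* if it has least weight among the walks in $W$ with the same length and endpoints.

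For $m\ge1$ and $v\in V_m\cap[l_m,u_m]$, let $X_m(v)$ be an optimal walk in $W$ of length $m$ from $l_0$ to $v$. Let $\varphi_m(v)$ be its weight, and define the cost of one additional turn by

$$\delta_m(v)=\varphi_{m+k}(v)-\varphi_m(v).$$

**Lemma 1.** In $O(|W|)$ time we can compute $\varphi_m(v)$ for all $m\le5k$ and all integer $v$. Any corresponding walk $X_m(v)$ can then be retrieved in $O(k)$ time.

*Proof.* For discrete layers, apply matrix searching to each of the $5k$ steps and store the predecessors. Each layer is involved a constant number of times.

It remains to pass through a real layer $V$ between discrete ranges $I$ and $J$. We must compute, for all $b\in J$,

$$\min_{a\in I,\ x\in V}\bigl(f(a)+w(a,x)+w'(x,b)\bigr).\tag{2}$$

The least minimizer $a(x)$ of $f(a)+w(a,x)$ is nondecreasing in $x$. Compute it at the integers by matrix searching.

On $[j,j+1]$, only the candidates $a(j),\dots,a(j+1)$ can occur. For $a<a'$, the points where $a'$ is strictly better form a final segment of this interval, which can be found in constant time. The usual stack algorithm for lower envelopes, inserting the candidates in increasing order, therefore determines $a(\cdot)$ there in $O(1+a(j+1)-a(j))$ time.

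In linear total time we obtain a partition of $V$ into consecutive intervals $K_1,K_2,\dots$. Each $K_r$ lies within a unit interval, and $a(x)$ has a constant value $a_r$ on it. Put

$$M(r,b)=\min_{x\in\overline{K_r}}\bigl(f(a_r)+w(a_r,x)+w'(x,b)\bigr).$$

Each entry takes constant time to evaluate, and (2) equals $\min_rM(r,b)$.

The matrix $M$ is Monge. Indeed, for $r<r'$ and $b<b'$, the points $x,x'$ attaining $M(r,b')$ and $M(r',b)$ satisfy $x\le x'$. Exchanging $b$ and $b'$ does not increase the sum, because $w'$ is Monge. One more matrix search therefore computes (2) in linear time. ∎

### 2.2 Properties of optimal walks

**Lemma 2.** If $X,Y$ are optimal in $W$, have the same length $m$, and satisfy $x_0\le y_0$ and $x_m\le y_m$, then $X\le Y$ entrywise. In particular, optimal walks are unique.

*Proof.* The walks $X\wedge Y$ and $X\vee Y$ have the endpoints of $X$ and $Y$, respectively. By (1) and optimality, $w(X\wedge Y)=w(X)$. The last coordinate of the weight is the sum of all entries after the first, so $X\wedge Y=X$. ∎

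**Lemma 3.** A closed walk of length $rk$ has weight at least $r\mu$.

*Proof.* This is clear for $r=1$. For $r\ge2$, extend the walk periodically. The numbers $x_{t+k}-x_t$ sum to zero over a period, so some $t$ satisfies

$$x_t\le x_{t+k},\qquad x_{t+1}\ge x_{t+k+1}.$$

Replace the steps $(x_t,x_{t+1})$ and $(x_{t+k},x_{t+k+1})$ by $(x_t,x_{t+k+1})$ and $(x_{t+k},x_{t+1})$. By the Monge inequality, the weight does not increase. The walk splits into a cycle and a closed walk of length $(r-1)k$, and induction applies. ∎

**Lemma 4.** In any box, for $1\le t\le m$:

(a) $\delta_m(v)$ is nonincreasing in $v$.

(b) If $X=X_m(v)$, then $\delta_m(v)\le\delta_t(x_t)$.

(c) If $X=X_{m+k}(v)$, then $\delta_t(x_{t+k})\le\delta_m(v)$.

*Proof.* (a) Let $v\le v'$ and $X=X_{m+k}(v)$. Apply (1) to $(x_k,\dots,x_{m+k})$ and $X_m(v')$. Since $l_0\le x_k$, their minimum runs from $l_0$ to $v$ and their maximum from $x_k$ to $v'$. Prepending the first $k$ steps of $X$ to the maximum gives

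$$\varphi_m(v)+\varphi_{m+k}(v')\le\varphi_{m+k}(v)+\varphi_m(v').$$

(b) Replacing the first $t$ steps of $X$ by $X_{t+k}(x_t)$ gives $\varphi_{m+k}(v)\le\varphi_m(v)+\delta_t(x_t)$.

(c) Replacing the first $t+k$ steps of $X$ by $X_t(x_{t+k})$ gives $\varphi_m(v)\le\varphi_{m+k}(v)-\delta_t(x_{t+k})$. ∎

The next two lemmas treat the cases where $z$ lies inside and outside the box.

**Lemma 5.** Suppose $z\in W$, $v\ge z_m$ and $\delta_m(v)\ge\mu$. Then some $k$ consecutive entries of $X_{m+k}(v)$ form the cycle $z$.

*Proof.* Let $X=X_m(v)$. Since $x_0\le z_0$ and $x_m\ge z_m$, some $t<m$ satisfies $x_t\le z_t$ and $x_{t+1}\ge z_{t+1}$. Consider the walk

$$(x_0,\dots,x_t,\ z_{t+1},\dots,z_{t+k},\ x_{t+1},\dots,x_m),$$

which lies in $W$. The Monge inequality gives

$$w_t(x_t,z_{t+1})+w_t(z_t,x_{t+1})\le w_t(x_t,x_{t+1})+w_t(z_t,z_{t+1}).$$

So this walk has weight at most $\varphi_m(v)+\mu\le\varphi_{m+k}(v)$. By uniqueness, it is $X_{m+k}(v)$. ∎

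**Lemma 6.** Suppose $z\ge l$ and $z\notin W$. If $X=X_m(v)$ with $m\ge k$, then $x_t\le z_t$ for all $t\le m-k+1$.

*Proof.* Among the $k$ indices $m-k+1,\dots,m$ there is an index $j$ with $z_j>u_j\ge x_j$. Put $Y=(x_0,\dots,x_j)$ and $Z=(z_0,\dots,z_j)$.

The walk $Y\vee Z$ has the same endpoints as $Z$. Close it up by continuing along $z$. Lemma 3 then shows that $w(Y\vee Z)\ge w(Z)$, so (1) gives $w(Y\wedge Z)\le w(Y)$.

The walk $Y\wedge Z$ lies in $W$ and has the endpoints of $Y$, which is optimal in $W$. By uniqueness, $Y\wedge Z=Y$. ∎

### 2.3 Eliminating candidates or enlarging the box

Call $W=[l,u]$ *flat* if $\delta_{2k}(u_0)\ge\mu$. Every box with $u_0=l_0$ is flat, because in such a box $\varphi_{rk}(l_0)=r\varphi_k(l_0)$ and $\varphi_k(l_0)\ge\mu$. The algorithm maintains flatness without testing it.

Let $W=[l,u]$ be flat and let $W'=[l,u']$ contain it. Primed symbols refer to $W'$. Define

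$$\tau=\max_{1\le t\le3k}\delta'_t(u_t),$$

and let $q$ be an index attaining the maximum.

**Lemma 7.** $\tau\ge\mu$.

*Proof.* The quantity $\varphi'_{rk}(u_0)-r\mu$ attains a minimum over $r\ge1$. Indeed, if $r>|V_0|$, then two of the entries $x_k,x_{2k},\dots,x_{rk}$ of a walk coincide. By Lemma 3, deleting the part between them does not increase this quantity.

Let $r$ be the smallest minimizer and put $Y=X'_{rk}(u_0)$. Then $\delta'_{rk}(u_0)\ge\mu$.

We claim that $y_t\ge u_t$ for some $1\le t\le\min(rk,3k)$. If $r\le3$, take $t=rk$. If $r>3$ and the claim fails, the first $3k$ steps of $Y$ lie in $W$. By flatness and Lemma 4(a), their weight is at least

$$\varphi_{3k}(y_{3k})\ge\varphi_{2k}(y_{3k})+\mu.$$

Replacing them by $X_{2k}(y_{3k})$ shows that $r-1$ is also a minimizer, a contradiction.

For the index $t$ in the claim, parts (a) and (b) of Lemma 4 give

$$\tau\ge\delta'_t(u_t)\ge\delta'_t(y_t)\ge\delta'_{rk}(u_0)\ge\mu.\qquad∎$$

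To *inspect* a walk means to evaluate every cycle formed by $k$ consecutive entries, keeping the best cycle seen so far. With prefix sums, a walk of length at most $5k$ can be inspected in $O(k)$ time. We say that $z$ is *found* when it is evaluated in this way.

**Lemma 8.**

(i) Suppose $\delta'_{4k}(u'_0)<\tau$. If $z\ge l$, then either $z_q>u_q$ or inspecting $X'_{q+k}(u_q)$ finds $z$.

(ii) Suppose $\delta'_{4k}(u'_0)\ge\tau$. Let $X=X'_{4k}(u'_0)$ and put $l'_i=\lfloor x_{2k+i}\rfloor$ for $0\le i<k$. Then $l'\ge l$ and the box $[l',u']$ is flat. If $z\in W'$, then inspecting $X'_{5k}(u'_0)$ finds $z$. If $z\ge l$ and $z\notin W'$, then $z\ge l'$.

The floor matters only in a real layer, where Lemma 1 already supplies the unit interval containing the point.

*Proof.* (i) Assume $z\ge l$ and $z_q\le u_q$. If $z\in W'$, Lemma 5 applies, since $\delta'_q(u_q)=\tau\ge\mu$.

Otherwise let $Y=X'_{5k}(u'_0)$. Since $q+k\le4k$, Lemma 6 gives $y_{q+k}\le z_q\le u_q$. Parts (a) and (c) of Lemma 4 now give

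$$\tau=\delta'_q(u_q)\le\delta'_q(y_{q+k})\le\delta'_{4k}(u'_0),$$

contrary to the hypothesis.

(ii) Lemma 7 gives $\delta'_{4k}(u'_0)\ge\mu$. The two assertions about $z$ follow from Lemmas 5 and 6. Clearly $l\le l'\le u'$.

To prove flatness, apply Lemma 2 to $(x_0,\dots,x_{3k})$ and $(x_k,\dots,x_{4k})$. Their endpoints are ordered because $x_0=l_0$ and $x_{4k}=u'_0$. Thus $x_t\le x_{t+k}$ for all $t\le3k$.

Let $F$ and $G$ be the first and second halves of $X$. Then $G$ is a walk of length $2k$ in $[l',u']$ from $l'_0=x_{2k}$ to $u'_0$. Every walk $Y$ of length $3k$ in $[l',u']$ with these endpoints satisfies

$$w(F)+w(Y)\ge\varphi'_{5k}(u'_0)\ge\varphi'_{4k}(u'_0)+\mu=w(F)+w(G)+\mu.$$

Hence $w(Y)\ge w(G)+\mu$, which proves that $[l',u']$ is flat. ∎

### 2.4 The algorithm

Initially $l=(0,\dots,0)$. The algorithm runs in *phases*. A phase begins by setting

$$s=1,\qquad u_0=l_0,\qquad u_i=\min(l_i+1,n_i)\quad(i\ne0).$$

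It then repeats the following *round*.

1. Put $u'_i=\min(l_i+s,n_i)$ for all $i$. Apply Lemma 1 to $W'=[l,u']$ and compute $\tau$ and $q$.
2. If $\delta'_{4k}(u'_0)<\tau$, inspect $X'_{q+k}(u_q)$ and let $i=q\bmod k$.
   - If $u_i=n_i$, stop.
   - Otherwise set $l_i\leftarrow u_i$ if $i\ne0$, or $l_0\leftarrow u_0+1$ if $i=0$. Begin a new phase.
3. If $\delta'_{4k}(u'_0)\ge\tau$, inspect $X'_{5k}(u'_0)$ and compute $l'$ as in Lemma 8.
   - If $u'_i=n_i$ for all $i$, stop.
   - Otherwise, if $l'_i-l_i>s/2$ for some $i$, set $l\leftarrow l'$ and begin a new phase.
   - Otherwise set $(l,u,s)\leftarrow(l',u',2s)$ and begin the next round.

On stopping, output the best cycle seen.

*Proof of Theorem 2.* The following invariants hold at the start of every round.

- **(I1)** The box $[l,u]$ is flat, and $u_i\le l_i+s$ for all $i$.
- **(I2)** Either $z$ has been found or $z\ge l$.
- **(I3)** For each $i$, either $u_i=n_i$, or $u_i-l_i\ge s/4$, or $(i,s)=(0,1)$.

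Invariants (I1) and (I3) hold at the start of a phase, and (I2) holds initially. By (I1), $W'$ contains $[l,u]$, so Lemma 8 applies. It preserves flatness and (I2). When $s$ doubles, we have $u'_i\le l'_i+2s$, and each $i$ satisfies $u'_i=n_i$ or $u'_i-l'_i\ge s/2$. This preserves the remaining conditions.

*Correctness.* Consider the last round, and suppose $z$ was not found earlier, so that $z\ge l$. If the algorithm stops in step 2, then $z_i>u_i=n_i$ is impossible. If it stops in step 3, then $z\in W'$. In either case, Lemma 8 shows that the last inspection finds $z$.

*Running time.* A round takes $O(ks)$ time. A phase whose last round has parameter $s$ therefore also takes $O(ks)$ time. A round with $s\ge\max_i n_i$ always ends its phase, so $s\le2N$ throughout.

Every phase except the last increases $\sum_i l_i$ by at least $s/4$. This follows from (I3) in step 2 and from the explicit test in step 3. Since $\sum_i l_i\le N$, the final parameters of all phases sum to at most $6N$. The total time is $O(kN)$. ∎

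## 3. Partitioning a circle

Let $c$ be a Monge function on $\mathbb Z^2$, or a continuous Monge function on $\mathbb R^2$, with $c(a+n,b+n)=c(a,b)$. A *tour* is a nondecreasing sequence $(x_i)_{i\in\mathbb Z}$ with $x_{i+k}=x_i+n$. Its cost is $\sum_{i=0}^{k-1}c(x_i,x_{i+1})$, which is unchanged by shifting the indices. A tour is *rooted* if $x_0=0$.

Tours are closed under $\wedge$ and $\vee$, and their costs satisfy (1). The next lemma is the interleaving property of [6].

**Lemma 9.** If $y$ is a best rooted tour, then some best tour $z$ satisfies $y_i\le z_i\le y_{i+1}$ for all $i$.

*Proof.* Index a best tour $x$ so that $x_{-1}\le0\le x_0$. Then $x\wedge y$ is rooted, so by (1), $x'=x\vee y$ is a best tour.

Put $y^+_i=y_{i+1}$. The tour $x'\vee y^+$ has entry $0$ at index $-1$, so it costs at least as much as $y^+$. By (1), $z=x'\wedge y^+$ is a best tour. It satisfies $y\le z\le y^+$. ∎

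In the applications, the Monge inequality is available only for some pairs. Let $\rho:\mathbb Z\to\mathbb Z$ be nondecreasing, with $\rho(i)>i$ and $\rho(i+n)=\rho(i)+n$. Call $(i,j)$ *allowed* if $i<j\le\rho(i)$.

**Theorem 3.** Let $c_0$ be a real function on the allowed pairs, with $c_0(i+n,j+n)=c_0(i,j)$. Suppose that

$$c_0(i,j)+c_0(i+1,j+1)\le c_0(i,j+1)+c_0(i+1,j)\tag{3}$$

whenever all four pairs are allowed, and that $\rho$ and $c_0$ can be evaluated in constant time. For $2\le k\le n$, in $O(kn)$ time we can find a cheapest integer tour using only allowed pairs, or report that none exists.

*Proof.* Extend $c_0$ by zero, write $t_+=\max(t,0)$, and define

$$c(i,j)=\Bigl((i-j+1)_+^2,\ \ (j-\rho(i))_+\,(j-i),\ \ c_0(i,j)\Bigr).$$

This function is periodic. To show that it is Monge, it suffices to check (3) for $c$ at every $(i,j)$, since the general inequality is a sum of these.

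- If $j\le i+1$, the first coordinate satisfies (3) strictly.
- Suppose $j>i+1$ and $j\ge\rho(i)$. All four first coordinates vanish. Passing from column $j$ to column $j+1$ increases the second coordinate by $2j+1-i-\rho(i)>0$ in row $i$. In row $i+1$ the increase is $0$ or $2j-i-\rho(i+1)$, which is strictly smaller. So the second coordinate satisfies (3) strictly.
- Otherwise all four pairs are allowed, the first two coordinates vanish, and (3) holds by assumption.

With $k$ matrix searches, find a cheapest sequence $y_0,\dots,y_k$ in $\{0,\dots,n\}$ with $y_0=0$ and $y_k=n$. Since $k\le n$, the first coordinate forces this sequence to be increasing. It is therefore a best rooted tour.

Form the ring with layers $V_i=\{y_i,\dots,y_{i+1}\}$, translated to start at zero. Use the weights $w_i=c$ for $i<k-1$ and $w_{k-1}(a,b)=c(a,b+n)$. Its cycles are tours, and by Lemma 9 they include a best tour. Since $N=n+k$, Theorem 2 finds one in $O(kn)$ time.

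The first two coordinates of its cost vanish exactly when a tour using only allowed pairs exists. In that case it minimizes the $c_0$-cost among such tours. ∎

## 4. Problems (A)–(D)

Let $p_j$, $j\in\mathbb Z$, be the vertices of $P$ in counterclockwise order, with $p_{j+n}=p_j$. Put $e_j=p_{j+1}-p_j$. Let $\theta_j$ be the angle of the outward normal of this edge, chosen increasing with $\theta_{j+n}=\theta_j+2\pi$.

We verify the hypotheses of Theorem 3 for each problem. In each case $\rho$ can be tabulated by a linear scan.

**(A) Maximum area.** Put $c_0(i,j)=-\frac12\det(p_i,p_j)$, and allow $i<j$ when $\theta_{j-1}-\theta_i<\pi$. The cost of a tour is minus the area of its polygon. The right side of (3) minus the left side equals $\frac12\det(e_i,e_j)$. This is positive when all four pairs are allowed.

It remains to show that every side $p_ip_j$ of a maximum-area $k$-gon is allowed. Assume $j>i+1$, as the other case is trivial. Let $p_g$ precede $p_i$ and let $p_h$ follow $p_j$ in the $k$-gon. Put

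$$\alpha=\angle p_ip_jp_g,\quad\beta=\angle p_jp_ip_h,\quad\alpha'=\angle p_jp_ip_{i+1},\quad\beta'=\angle p_ip_jp_{j-1}.$$

The segments $p_jp_g$ and $p_ip_h$ meet, at a common endpoint if $k=3$. Thus $\alpha$ and $\beta$ are two angles of a triangle, and $\alpha+\beta<\pi$.

Replacing $p_i$ by $p_{i+1}$ changes the area by

$$\tfrac12\det(e_i,p_j-p_g)=\tfrac12|e_i|\,|p_j-p_g|\sin(\alpha'-\alpha).$$

Maximality gives $\alpha'\le\alpha$, and symmetrically $\beta'\le\beta$. Hence $\theta_{j-1}-\theta_i=\alpha'+\beta'<\pi$.

**(B) Maximum perimeter.** Put $\rho(i)=i+n-1$ and $c_0(i,j)=-|p_j-p_i|$. Inequality (3) says that the diagonals of a convex quadrilateral have total length at least that of two opposite sides.

**(C) All-flush, minimum area.** Allow $i<j$ when $\theta_j-\theta_i<\pi$. The tours using only allowed pairs correspond exactly to the all-flush $k$-gons.

For an allowed pair, let $K(i,j)$ be the set of points outside $P$ that violate only half-planes with indices among $i+1,\dots,j-1$. This is the region between the chain $p_{i+1},\dots,p_j$ and the lines of edges $i$ and $j$. Put $c_0(i,j)=\operatorname{area}K(i,j)$. With prefix sums of $\det(p_t,p_{t+1})$, it can be evaluated in constant time.

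The half-planes violated by a point are cyclically consecutive. Hence the regions belonging to an all-flush polygon $Q$ partition $Q\setminus P$, and the tour costs $\operatorname{area}Q-\operatorname{area}P$. Inequality (3) follows from

$$K(i,j)\cap K(i+1,j+1)=K(i+1,j),\qquad K(i,j)\cup K(i+1,j+1)\subseteq K(i,j+1).$$

**(D) All-flush, minimum perimeter.** Use the same allowed pairs as in (C). Let $\sigma$ be the support function of $P$. For $0<\beta-\alpha<\pi$, put

$$G(\alpha,\beta)=(\sigma(\alpha)+\sigma(\beta))\tan\frac{\beta-\alpha}2.$$

The supporting lines with normal angles $\alpha,\beta$ meet at a corner. The value $G(\alpha,\beta)$ is the sum of the signed distances from this corner to the feet of the perpendiculars from the origin to the two lines. With $c_0(i,j)=G(\theta_i,\theta_j)$, the cost of a tour is therefore its perimeter.

Inside the rectangle $[\theta_i,\theta_{i+1}]\times[\theta_j,\theta_{j+1}]$ associated with (3), the function $G$ is smooth, and

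$$\frac{\partial^2G}{\partial\alpha\,\partial\beta}=-\frac12\sec^2\frac{\beta-\alpha}2\cdot\bigl(G(\alpha,\beta)+\sigma'(\beta)-\sigma'(\alpha)\bigr).$$

The derivative $\sigma'$ is the signed distance from the foot of the perpendicular to the point of contact with $P$. So the last factor is the sum of the distances from the corner to the two contact points, and it is nonnegative. Integrating over the rectangle gives (3).

This proves Theorem 1 for (A)–(D).

## 5. Problem (E)

The case $k=3$ is solved in linear time in [11], so assume $k\ge4$.

### 5.1 A Monge cost

Let $\nu_j$ be an outward normal vector of edge $j$, with $\nu_{j+n}=\nu_j$. For $a=j+t$ with $0\le t\le1$, let $H_a$ be the supporting half-plane of $P$ with outward normal $(1-t)\nu_j+t\nu_{j+1}$. Let $\theta(a)$ be the angle of this normal, so that $\theta(j)=\theta_j$. If $a$ is not an integer, the boundary of $H_a$ touches $P$ at a single vertex.

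For a real tour $x$, put $Q(x)=\bigcap_iH_{x_i}$. Every convex $k$-gon containing $P$ contains some $Q(x)$, so we must minimize $\operatorname{area}Q(x)$.

To keep the costs finite, we clip to a large square. Put the origin inside $P$, at distance $\varepsilon>0$ from its boundary. Let $M$ be the area of the smallest enclosing rectangle with a side containing edge $0$. Since $k\ge4$, this rectangle is $Q(x)$ for some rooted tour $x$. Put $R=2M/\varepsilon$ and $B=[-R,R]^2$.

A convex set containing both the disc of radius $\varepsilon$ about the origin and a point of $\partial B$ has area at least $\varepsilon R>M$. Hence $P\subseteq B$, and $\operatorname{area}(Q(x)\cap B)\le M$ implies $Q(x)\subseteq B$. Minimizing the clipped area therefore minimizes the true area, both over all tours and over rooted tours.

For $a\le b$, define

$$C_a=B\setminus H_a,\qquad S(a,b)=\bigcap_{a\le t\le b}C_t,\qquad g(a,b)=-\operatorname{area}\bigl(C_a\setminus S(a,b)\bigr).$$

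For all real $a,b$, put

$$c(a,b)=\bigl((a-b)_+^2,\ g(a,\max(a,b))\bigr).$$

**Lemma 10.** The function $c$ is continuous, periodic and Monge. It is simple when either argument is restricted to the integers. A tour $x$ has cost $(0,\ \operatorname{area}(Q(x)\cap B)-\operatorname{area}B)$.

*Proof.* A point $\xi$ lies outside the supporting half-plane with normal $\nu$ exactly when $\langle\xi-p,\nu\rangle>0$ for all $p\in P$. These normals form an open convex cone containing no pair of opposite vectors. Consequently $S(a,b)=C_a\cap C_b$ if $\theta(b)-\theta(a)<\pi$, and $S(a,b)$ is empty otherwise. The two descriptions agree at angle $\pi$, which gives continuity. Periodicity is clear.

On a unit interval, the boundary of $H_a$ passes through a fixed vertex and has a normal linear in $a$. The required areas are cut from a square by at most two such lines, so $c$ is simple.

For the Monge property, let $a<a'$ and $b<b'$. If $a'>b$, the first coordinate satisfies the Monge inequality strictly. Otherwise $a<a'\le b<b'$, and all four first coordinates vanish. The sets $S(a,b)$ and $S(a',b')$ then have intersection $S(a,b')$, and both lie in $S(a',b)$. Since $g(a,b)=\operatorname{area}S(a,b)-\operatorname{area}C_a$, the inequality follows.

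Finally, let $\xi\in B\setminus Q(x)$. The set $\{t:\xi\in C_t\}$ is a disjoint union of the translates of one open interval by multiples of $n$. The point $\xi$ lies in $C_{x_i}\setminus S(x_i,x_{i+1})$ exactly when $x_i$ is the last entry of the tour in one of these intervals. This happens for exactly one $i$ per period. The second coordinate of the cost is therefore $-\operatorname{area}(B\setminus Q(x))$. ∎

### 5.2 One real layer suffices

That an optimal polygon can be chosen with at most one non-flush side is due to DePano; see [1]. We also need the rooted version, so we include a proof.

**Lemma 11.** Let $x$ be a best tour or a best rooted tour.

(a) Every non-integer entry $x_i$ satisfies $\theta(x_{i+1})-\theta(x_{i-1})\ge\pi$.

(b) There are at most two non-integer entries per period. If there are two, one of them can be rounded to an adjacent integer without changing the cost.

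*Proof.* The polygon $Q(x)$ has exactly $k$ sides. Otherwise $Q(x)\ne P$, and one of the $k$ half-planes is redundant. In the rooted case it can be chosen different from the root, because $H_0$ contributes a side. Replacing it by a half-plane of $P$ that cuts $Q(x)$ would reduce the area.

Thus the exterior angles $\gamma_i=\theta(x_{i+1})-\theta(x_i)$ lie in $(0,\pi)$ and sum to $2\pi$.

Suppose $x_i$ is not an integer. Its contact vertex divides side $i$ into parts of lengths $a_i$ and $b_i$, in counterclockwise order. The side can be rotated slightly about this vertex in either direction. Write $\psi_i=\theta(x_i)$ and let $A$ denote the area. Elementary trigonometry gives

$$\frac{\partial A}{\partial\psi_i}=\frac{a_i^2-b_i^2}{2},\qquad\frac{\partial a_i}{\partial\psi_i}=-a_i\cot\gamma_{i-1},\qquad\frac{\partial b_i}{\partial\psi_i}=b_i\cot\gamma_i.$$

At a minimum we therefore have $a_i=b_i>0$ and

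$$0\le\frac{\partial^2A}{\partial\psi_i^2}=-a_i^2(\cot\gamma_{i-1}+\cot\gamma_i)=-a_i^2\,\frac{\sin(\gamma_{i-1}+\gamma_i)}{\sin\gamma_{i-1}\sin\gamma_i}.$$

Hence $\gamma_{i-1}+\gamma_i\ge\pi$, which is (a).

Suppose $x_{i+1}$ is also not an integer. Then $\partial b_i/\partial\psi_{i+1}=a_{i+1}/\sin\gamma_i$, so the mixed second derivative of $A$ is $-a_ia_{i+1}/\sin\gamma_i$. The Hessian in $(\psi_i,\psi_{i+1})$ has determinant

$$a_i^2a_{i+1}^2\,\frac{\sin(\gamma_{i-1}+\gamma_i+\gamma_{i+1})}{\sin\gamma_{i-1}\sin\gamma_i\sin\gamma_{i+1}}.$$

By (a) and $k\ge4$, the sum of the three angles lies in $(\pi,2\pi)$. The determinant is negative, contradicting minimality.

So non-integer entries are never adjacent, and they use disjoint pairs of exterior angles. By (a), there are at most two of them. If there are two, then $k=4$ and the other two sides are flush and parallel.

In that case, both contact vertices lie midway between the parallel sides. The area equals the distance between these vertices times the width of the strip. We may therefore rotate one of the two sides about its contact vertex until it becomes flush, without changing the area. ∎

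### 5.3 The algorithm

First we compute a best rooted tour. For $0\le m\le k-2$ and $a\in\{0,\dots,n\}$, let $f_m(a)$ be the least cost of an $m$-step sequence in $\{0,\dots,n\}$ from $0$ to $a$. Let $\bar f_m(a)$ be the corresponding cost from $a$ to $n$. Here $f_0$ is defined only at $0$, and $\bar f_0$ only at $n$. Matrix searching gives all these values in $O(kn)$ time.

For each $t=1,\dots,k-1$, minimize

$$f_{t-1}(a)+c(a,x)+c(x,b)+\bar f_{k-t-1}(b)$$

over integers $a,b$ and real $x\in[0,n]$. By the procedure for (2), this takes $O(n)$ time for each $t$. The first coordinate of $c$ forces the minimizing sequence to be nondecreasing. By Lemma 11, the best result is a best rooted tour $y$.

By Lemma 9, some best tour $z$ satisfies $y_i\le z_i\le y_{i+1}$. By Lemma 11(a), the index of each non-integer entry among $z_0,\dots,z_{k-1}$ belongs to

$$T=\{0\le t<k:\ \theta(y_{t+2})-\theta(y_{t-1})\ge\pi\}.$$

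The $k$ differences in this definition are nonnegative and sum to $6\pi$, so $|T|\le6$.

After the rounding in Lemma 11(b), the tour $z$ has at most one non-integer entry per period, and

$$\lfloor y_i\rfloor\le z_i\le\lceil y_{i+1}\rceil.$$

Use these ranges as the layers of a ring, with weights derived from $c$ as in the proof of Theorem 3. Apply Theorem 2 once with all layers discrete, and once for each $t\in T$ with layer $t$ real. If necessary, renumber the layers cyclically so that layer $0$ is discrete.

There are at most seven rings, each with $N\le n+2k$, and one of them contains $z$. A cycle whose weight has first coordinate zero is a tour. The best cycle found is therefore a best tour, and by Lemma 10 its polygon solves (E). The total time is $O(kn)$.

This completes the proof of Theorem 1. ∎

The rooted path problem can be solved in $O(n\log k)$ time [8]. Whether that bound is attainable for the cyclic problems remains open.
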